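# A short proof of the product theorem for FIP and FCP ring extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picavet and Picavet-L'Hermitte determined when a diagonal ring extension $R\subseteq S_1\times\dots\times S_n$ has finitely many intermediate rings. We give a short proof of their theorem, for all $n$ at once, using only textbook facts about Artinian rings. The necessary conditions come from a single bound on $\dim N/N^2$, where $N$ is the nilradical. Sufficiency reduces to describing the subalgebras of $A\times K$, with $K$ a field, and of $R\times A$.

## 1. The theorem and earlier work

Rings are commutative with identity. An $R$-algebra has **FIP** if it has finitely many $R$-subalgebras, and **FCP** if every chain of $R$-subalgebras is finite. Both properties pass to subalgebras and quotient algebras.

An extension $B\subseteq A$ is *seminormal* if $a\in A$ and $a^2,a^3\in B$ imply $a\in B$. The *seminormalization* of $R$ in $A$ is the smallest intermediate ring $B$ such that $B\subseteq A$ is seminormal.

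A module-finite extension $(R,\mathfrak m)\subsetneq(\Sigma,P)$ of local Artinian rings is *minimal ramified* if the residue fields coincide and no ring lies strictly between $R$ and $\Sigma$. Following [PP], it is *special* if moreover
$$P^2=\mathfrak m\qquad\text{and}\qquad \mathfrak mP=\mathfrak m^2=0.$$

**Theorem** (Picavet and Picavet-L'Hermitte [PP]). *Let $R\subseteq S_j$, $1\le j\le n$, be ring extensions, with $n\ge2$. Let $\Sigma_j$ be the seminormalization of $R$ in $S_j$, and embed $R$ diagonally in $S=S_1\times\dots\times S_n$.*

**(a)** *$S$ has FCP if and only if $R$ is Artinian and every $S_j$ has FCP.*

**(b)** *$S$ has FIP if and only if $R$ has finitely many ideals, every $S_j$ has FIP, and the following hold for each maximal ideal $M$ such that $R_M$ is infinite.*

- **(B1)** *$(\Sigma_j)_M\ne R_M$ for at most one $j$.*
- **(B2)** *If $R_M$ is not a field, then $n=2$ and each extension $R_M\subseteq(\Sigma_j)_M$ is an equality or is special.*

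Part (a) is [PP, Theorem 2.11]. Part (b) is [PP, Theorem 4.3], and its case $n=2$ is [PP, Theorem 2.17]. In [PP], condition (B2) is stated for $R_M$ an infinite special principal ideal ring. This is equivalent, because the maximal ideal of $R_M$ is principal by (2) below. Taking every $S_j=R$ gives [PP, Theorem 4.2]:

**Corollary.** *For $n\ge2$, the extension $R\subseteq R^n$ has FIP if and only if $R$ has finitely many ideals, and $n=2$ whenever some $R_M$ is infinite and not a field.*

### Earlier proofs

The proof in [PP] splits the extension at its seminormalization, t-closure and integral closure. It treats two factors by computations in towers of minimal ramified extensions, treats $R^n$ through separating families of ideals, and then combines the two cases. It relies on:

- the general FIP and FCP criteria of Dobbs, Picavet and Picavet-L'Hermitte [DPP, Theorems 3.13, 4.2, 5.8, 5.18, 6.3];
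- the classification of FIP algebras over a field [ADM, Theorem 3.8];
- the classifications of minimal extensions and of rings with finitely many ideals.

The later paper [PP2] uses the Corollary as an input to study étale extensions.

Kosters [K, Theorem 1.6] gave a cleaner general criterion for FIP over an infinite local Artinian ring, which offers another route to the Theorem. That criterion rests on the classification over infinite fields [K, Theorem 1.5] (see also [BL, §3]), on a reduction to local subalgebras, and on an analysis of uniserial modules. I know of no earlier proof of the Theorem that avoids both general criteria.

### What is new

The contribution is the proof, which uses none of these criteria or classifications. The invariant $d=\dim N/N^2$ is additive on products, and FIP forces it to be at most $2$. Applying this bound to $S$ and to one further subalgebra gives all of (B1) and (B2), including the relations that define a special extension. The converse is checked directly.

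Three ingredients are borrowed, and are proved here in full. Lemma 1(i) adapts the proof of [K, Theorem 4.1]. Producing subalgebras from subspaces of a square-zero quotient is a standard device, used for instance in [K, §4]. The two descriptions of subalgebras in Section 4 are easy cases of Goursat's lemma, which Kosters applies to FIP algebras over a field.

We use the following textbook facts [AM, Chapter 8]. An Artinian ring has finite length, has nilpotent nilradical, and is the product of its finitely many localizations at maximal ideals. If $(B,Q)$ is local Artinian and $\dim_{B/Q}Q/Q^2\le1$, then $Q$ is principal and every ideal is a power of $Q$, so $B$ has finitely many ideals. We also use:

$(*)$ *A vector space over an infinite field that has finitely many subspaces has dimension at most $1$.*

The nilradical of a ring $A$ is denoted by $N_A$.

## 2. Reduction to a local base, and proof of (a)

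Let $e=(1,0,\dots,0)\in S$. For an ideal $I$ of $R$, the set $R+Ie$ is a subalgebra of $S$. Since $R\to S_2$ is injective, $(R+Ie)\cap Se=Ie$. Thus $I\mapsto R+Ie$ is injective and preserves inclusions. Hence $R$ is Artinian if $S$ has FCP, and $R$ has finitely many ideals if $S$ has FIP. Each $S_j$, being a quotient of $S$, inherits either property from $S$.

So we may assume throughout that $R$ is Artinian. Then $R=\prod_M R_M$, and the subalgebras of an $R$-algebra $A=\prod_M A_M$ are the products of $R_M$-subalgebras of the $A_M$. Therefore FIP and FCP can be tested over each $R_M$ separately.

**Lemma 1.** *Let $R\subseteq A$ be an extension with $R$ Artinian.*

*(i) $A$ has FCP if and only if it is module-finite over $R$.*

*(ii) The seminormalization of $R$ in $A$ is $R+N_A$.*

*Proof.* (i) A module-finite algebra has finite length, hence FCP. For the converse we may assume that $(R,\mathfrak m)$ is local. Let $a\in A$. The chain $R[a]\supseteq R[a^2]\supseteq R[a^4]\supseteq\cdots$ stabilizes, so some $b=a^{2^i}$ is a root of a polynomial $X-g(X^2)\in R[X]$. Delete the terms whose coefficients lie in $\mathfrak m$. The remaining polynomial $h$ is nonconstant with unit leading coefficient, and $h(b)\in\mathfrak mA$ is nilpotent. So $b$, and hence $a$, is integral over $R$. By the ascending chain condition, $A$ is a finitely generated algebra. Thus it is module-finite.

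(ii) Let $B\subseteq A$ be seminormal. If some $a\in N_A$ were outside $B$, the last power of $a$ outside $B$ would have its square and cube in $B$, which is impossible. So $N_A\subseteq B$.

It remains to see that $R+N_A\subseteq A$ is seminormal. Dividing by $N_A$ and working factor by factor, we may assume that $A$ is reduced and $R$ is a field. If $a\neq0$ and $a^2,a^3\in R$, then $a^2\ne0$ and $a=a^3/a^2\in R$. ∎

A finite product of module-finite algebras is module-finite, so **(a) is proved**.

For (b), we may now assume that $R$ has finitely many ideals and that every $S_j$ has FIP. By Lemma 1(ii), $\Sigma_j$ commutes with localization at maximal ideals, so we may also assume that $R$ is local. If $R$ is finite, then so is $S$, and there is nothing to prove. If $R$ is infinite, then so is its residue field, since $R$ has finite length. It therefore remains to show that $S$ has FIP if and only if (B1) and (B2) hold, under the following assumptions.

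> **Assumptions for Sections 3 and 4.** The ring $(R,\mathfrak m)$ is local with finitely many ideals, $k=R/\mathfrak m$ is infinite, and every $S_j$ is module-finite and has FIP.

Write $N_j=N_{S_j}$. Then $\Sigma_j=R+N_j$ is local, with maximal ideal $N_j$ and residue field $k$, and
$$\Sigma_j/R\cong N_j/\mathfrak m$$
as $R$-modules. In particular, $\Sigma_j=R$ if and only if $N_j=\mathfrak m$. When we view $\mathfrak m$ inside an extension of $R$, we mean the subset $\mathfrak m$, not the ideal it generates.

## 3. Necessity

For a module-finite $R$-algebra $A$, the module $N_A/N_A^2$ is killed by $\mathfrak m$. Put
$$d(A)=\dim_k N_A/N_A^2.$$
Nilradicals commute with finite products, and $N_A$ is nilpotent. Hence
$$d(A\times B)=d(A)+d(B),\qquad d(A)=0\iff N_A=0. \tag{1}$$
Subspaces of $\mathfrak m/\mathfrak m^2$ correspond to ideals of $R$, so $(*)$ gives
$$d(R)\le1. \tag{2}$$

**Lemma 2.** *If the extension $R\subseteq A$ has FIP, then $d(A)\le2$. If moreover $\mathfrak m\subseteq N_A^2$, then $d(A)\le1$.*

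*Proof.* Put $N=N_A$, and let $V$ be an $R$-module with $\mathfrak m+N^2\subseteq V\subseteq N$. Then $R+V$ is a subalgebra, because $V^2\subseteq N^2\subseteq V$. It determines $V$, because $(R+V)\cap N=\mathfrak m+V=V$. By $(*)$,
$$\dim_k N/(\mathfrak m+N^2)\le1.$$
The space $(\mathfrak m+N^2)/N^2$ is a quotient of $\mathfrak m/\mathfrak m^2$. It has dimension at most $1$ by (2), and it vanishes if $\mathfrak m\subseteq N^2$. ∎

Suppose that $S$ has FIP.

**Case $\mathfrak m=0$.** Lemma 2 gives $\sum_j d(S_j)=d(S)\le1$. So at most one $N_j$ is nonzero. This is (B1), and (B2) is vacuous.

**Case $\mathfrak m\ne0$.** Every $N_j$ contains $\mathfrak m$, so $d(S_j)\ge1$. Since $\sum_jd(S_j)\le2$, we get
$$n=2,\qquad d(S_1)=d(S_2)=1.$$

If $\mathfrak m\not\subseteq N_j^2$, then $N_j=\mathfrak m+N_j^2$, because $d(S_j)=1$. Taking $i$-th powers gives $N_j^i\subseteq\mathfrak m+N_j^{i+1}$ for all $i\ge1$. Since $N_j$ is nilpotent, $N_j=\mathfrak m$, that is, $\Sigma_j=R$.

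This happens for at least one $j$. Otherwise $\mathfrak m\subseteq N_1^2\times N_2^2=N_S^2$, and Lemma 2 would contradict $d(S)=2$. So (B1) holds, say with $\Sigma_1=R$.

Suppose that $\Sigma_2\ne R$, and put $P=N_2$. By what we have just shown, $0\ne\mathfrak m\subseteq P^2$. The ring $R+P^2$ therefore has nilradical $P^2$. Apply Lemma 2 to the subalgebra $R\times(R+P^2)$ of $S$. Since $d(R)=1$, we obtain
$$\dim_kP^2/P^4\le1.$$
As $P$ is nilpotent and $P^2\ne0$, we have $P^2\supsetneq P^3\supseteq P^4$. Hence $P^3=P^4$, and so $P^3=0$. Thus $P^2$ has dimension $1$, which forces $P^2=\mathfrak m$. It follows that $\mathfrak m^2\subseteq\mathfrak mP=P^3=0$.

Finally, $\Sigma_2/R\cong P/P^2$ has length $1$, so no ring lies strictly between $R$ and $\Sigma_2$. The extension $R\subset\Sigma_2$ is special, and (B2) holds.

## 4. Sufficiency

**Lemma 3.** *Let $A$ and $K$ be module-finite $R$-algebras with FIP, where $K$ is a field. Then $A\times K$ has FIP.*

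*Proof.* Let $T$ be a subalgebra of $A\times K$, with projections $A'\subseteq A$ and $K'\subseteq K$. There are finitely many possible pairs $(A',K')$. The ring $K'$ is an Artinian domain, hence a field. So its ideal $\{c:(0,c)\in T\}$ is either $K'$ or $0$.

In the first case $T=A'\times K'$. In the second, $T$ is the graph of an $R$-algebra homomorphism $A'\to K$. There are finitely many such homomorphisms, because $A'$ is generated by finitely many integral elements and a monic polynomial has finitely many roots in $K$. ∎

Assume (B1) and (B2). Any field that is a direct factor of some $S_j$ has FIP, being a quotient of $S_j$. By Lemma 3, we may discard such factors when proving that $S$ has FIP.

**Case $\mathfrak m=0$.** By (B1), after renumbering, $S_2,\dots,S_n$ are reduced, hence finite products of fields. Discarding them leaves $S_1$, which has FIP.

**Case $\mathfrak m\ne0$.** Now $n=2$, and we may assume that $\Sigma_1=R$ and that $\Sigma_2$ is $R$ or a special extension of $R$. For both $j$ we have
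$$d(S_j)=d(\Sigma_j)=1.$$
Indeed, the two rings have the same nilradical $N_j\ne0$. The upper bound is (2) if $\Sigma_j=R$, and is Lemma 2 if $\Sigma_j$ is special.

Write $S_j$ as a product of local rings. By (1), all factors but one are fields, and the remaining factor $(B,Q)$ has $\dim_kQ/Q^2=1$. Since $Q/Q^2$ is a vector space over $B/Q$, this forces $B/Q=k$. The projection $\Sigma_j\to B$ maps $N_j$ bijectively onto $Q$ and induces an isomorphism of residue fields, so it is an isomorphism. After discarding the field factors, we are therefore left with $R\times\Sigma_2$.

Let $T$ be a subalgebra of $R\times\Sigma_2$, and put $I=\{s:(0,s)\in T\}$. The identity $(r,s)=(r,r)+(0,s-r)$ shows that
$$T=R+(0\times I).$$
Here $I$ is an ideal of the second projection of $T$, and that projection is $R$ or $\Sigma_2$. Both rings are local Artinian with residue field $k$ and $d=1$, so both have finitely many ideals. Hence there are finitely many $T$. This **proves (b)**. ∎

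## 5. The companion result on idealizations

The same reduction to a local base also gives the characterization of FIP idealizations in [PP, Proposition 5.4 and Corollary 5.6]. Here $R$ is again an arbitrary ring, and $R(+)E$ denotes the ring $R\oplus E$ with $E^2=0$.

**Proposition.** *For an $R$-module $E$ with annihilator $C$, the following are equivalent.*

1. *$R(+)E$ has FIP.*
2. *$E$ has finitely many submodules.*
3. *$E$ is finitely generated, $R/C$ has finitely many ideals, and $E_P$ is cyclic for every prime $P\supseteq C$ with $R/P$ infinite.*

*Proof.* The subalgebras of $R(+)E$ are the rings $R(+)F$ with $F$ a submodule of $E$. So conditions 1 and 2 are equivalent.

Each of conditions 2 and 3 makes $E$ finitely generated and $R/C$ Artinian. For condition 2, note that $E$ has finite length and that $R/C$ embeds in a finite power of $E$. Passing to the local factors of $R/C$, we may assume that $(R,\mathfrak m)$ is local Artinian and $E$ is finitely generated and faithful.

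If $R/\mathfrak m$ is finite, then $R$ and $E$ are finite and both conditions hold. If $R/\mathfrak m$ is infinite, each condition makes $E$ cyclic: for condition 2, apply $(*)$ to $E/\mathfrak mE$ and use Nakayama's lemma. Then $E\cong R$, and both conditions say that $R$ has finitely many ideals. ∎
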